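\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\newcommand{\e}{\varepsilon}
\newcommand{\sn}[1]{\left\|#1\right\|_{\mathcal{S}_k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Edgeworth expansions for spatial averages]{Optimal Rates and Edgeworth Expansions for Densities of Spatial Averages of the Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the densities of the normalized averages over $[-R,R]$ of the solution to the one-dimensional stochastic heat equation with space-time white noise. For the initial condition $u_0=1$ and any Lipschitz coefficient with $\sigma(1)\ne0$, we show that the density is a Schwartz function whose uniform distance to the standard normal density is at most $C(1+R)^{-1/2}$. For the parabolic Anderson model with $u_0=\delta_0$, we show that this distance has exact order $\sqrt{\log R/R}$. In both cases we prove Edgeworth expansions of every order, for all derivatives of the density, and we compute the first correction. It follows that the known total variation rates are optimal.
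\end{abstract}

\maketitle

\section{Introduction}

Let $\dot W$ be a space-time white noise and let $u$ be the mild solution to
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\sigma(u)\dot W,\qquad x\in\R,\ t>0,
\end{equation}
with $u(0,\cdot)=u_0$. We write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $\phi=p_1$. Two situations are treated in this paper.

\medskip\noindent
{\bf Case 1:} $u_0\equiv1$, and $\sigma$ is Lipschitz with $\sigma(1)\ne0$.

\medskip\noindent
{\bf Case 2:} $u_0=\delta_0$ and $\sigma(x)=x$.

\medskip
The field $u(t,\cdot)$ is stationary in Case 1, and so is $U(t,\cdot):=u(t,\cdot)/p_t$ in Case 2 (see \cite{ACQ}). For $R>0$ put $Q_R=[-R,R]$ and define, in Case 1 and Case 2 respectively,
\[
F_{R,t}:=\frac1{\sigma_{R,t}}\int_{Q_R}(u(t,x)-1)\,dx,\qquad
G_{R,t}:=\frac1{\Sigma_{R,t}}\int_{Q_R}(U(t,x)-1)\,dx,
\]
where $\sigma_{R,t}$ and $\Sigma_{R,t}$ are the standard deviations of the two integrals. Huang, Nualart and Viitasaari \cite{HNV} and Chen, Khoshnevisan, Nualart and Pu \cite{CKNP} proved that, for large $R$,
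\begin{equation}\label{TV}
d_{\rm TV}(F_{R,t},N(0,1))\le\frac{C}{\sqrt R},\qquad d_{\rm TV}(G_{R,t},N(0,1))\le C\sqrt{\frac{\log R}{R}}.
\end{equation}

Convergence of the densities was established by Kuzgun and Nualart \cite{KN}, who built on the method of Hu, Lu and Nualart \cite{HLN}. In Case 1 they obtained $\|f_{F_{R,t}}-\phi\|_\infty\le CR^{-1/2}$ under two additional hypotheses: $\sigma$ is of class $C^2$ with $\sigma''$ of polynomial growth, and $\E|\sigma(u(t,0))|^{-q}<\infty$ for some $q>10$. In Case 2 they obtained $\|f_{G_{R,t}}-\phi\|_\infty\le C(\log R)^\gamma R^{-1/2}$ for $\gamma>19/2$. Their approach was carried over to other operators and noises in \cite{ZZL,SH}. Recently Li and Milesis \cite{LM} proved Kolmogorov bounds for averages of measurable functions of $u$. They also showed \cite[Lemma 4.3]{LM} that the negative moment hypothesis always holds in Case 1.

Our aim is to remove the smoothness hypothesis on $\sigma$, to find the exact rate in both cases, and to describe the error to every order. Let $X$ have mean $0$, variance $1$ and finite cumulants $\kappa_r=\kappa_r(X)$. Define polynomials $P_j$ and the Edgeworth approximations $\mathcal E_N[X]$ by
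\[
\exp\Big(\sum_{r\ge3}\frac{\kappa_r}{r!}z^rw^{r-2}\Big)=\sum_{j\ge0}P_j(z)w^j,\qquad
\mathcal E_N[X]:=\sum_{j=0}^NP_j\Big(-\frac d{dx}\Big)\phi,
\]
the first identity being one of formal power series in $w$. Thus $\mathcal E_0[X]=\phi$ and $\mathcal E_1[X]=(1+\kappa_3H_3/6)\phi$, where $H_3(x)=x^3-3x$. Errors are measured in the norms of the Schwartz space $\mathcal S(\R)$,
\[
\sn f:=\max_{0\le j\le k}\ \sup_{x\in\R}\,(1+|x|)^k|f^{(j)}(x)|.
\]

\begin{theorem}\label{thm1}
In Case 1, fix $t>0$ and integers $r\ge3$ and $N,k\ge0$.
\begin{itemize}
\item[(i)] For every $R>0$, $F_{R,t}$ has a density $f_{F_{R,t}}\in\mathcal S(\R)$, and
\[
\sup_{x\in\R}|f_{F_{R,t}}(x)-\phi(x)|\le\frac C{\sqrt{1+R}}.
\]
\item[(ii)] For $R\ge1$ we have $|\kappa_r(F_{R,t})|\le CR^{-(r-2)/2}$ and
\[
\sn{f_{F_{R,t}}-\mathcal E_N[F_{R,t}]}\le CR^{-(N+1)/2}.
\]
\item[(iii)] Set
\[
\alpha_t:=\int_0^t\E[\sigma^2(u(s,0))]\,ds,\qquad
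\beta_t:=\int_0^t\!\!\int_\R\Cov\big(u(s,z),\sigma^2(u(s,0))\big)\,dz\,ds.
\]
Then, for $R\ge1$,
\[
\sn{f_{F_{R,t}}-\phi-\frac{\beta_t}{(2\alpha_t)^{3/2}\sqrt R}\,H_3\phi}\le\frac CR.
\]
If $\sigma$ is monotone and not constant, then $\beta_t\neq0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
In Case 2, fix $t>0$ and integers $r\ge3$ and $N,k\ge0$. For every $R>0$, $G_{R,t}$ has a density $f_{G_{R,t}}\in\mathcal S(\R)$. For $R\ge2$ we have $|\kappa_r(G_{R,t})|\le C(\log R/R)^{(r-2)/2}$,
\begin{equation}\label{exp2}
\sn{f_{G_{R,t}}-\mathcal E_N[G_{R,t}]}\le C\Big(\frac{\log R}R\Big)^{(N+1)/2},
\end{equation}
and
\begin{equation}\label{first2}
\sn{f_{G_{R,t}}-\phi-\frac12\sqrt{\frac{t\log R}R}\,H_3\phi}\le\frac C{\sqrt{R\log R}}.
\end{equation}
In particular, $\sup_x|f_{G_{R,t}}(x)-\phi(x)|$ has exact order $\sqrt{\log R/R}$ as $R\to\infty$.
\end{theorem}

Integrating in $x$, and setting $c_*:=\frac12\int_\R|H_3|\phi=(1+4e^{-3/2})/\sqrt{2\pi}$, we get
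\[
d_{\rm TV}(F_{R,t},N(0,1))=\frac{c_*|\beta_t|}{(2\alpha_t)^{3/2}\sqrt R}+O(R^{-1}),\qquad
d_{\rm TV}(G_{R,t},N(0,1))\sim\frac{c_*}2\sqrt{\frac{t\log R}R}.
\]
Hence neither bound in \eqref{TV} can be improved. In Case 1 the rate is exactly $R^{-1/2}$ if $\beta_t\ne0$, and it is $O(R^{-1})$ otherwise. The second alternative occurs, for instance, when $\sigma(1+x)=\sigma(1-x)$ for all $x$, because $u$ and $2-u$ then have the same law. We do not characterize all the coefficients for which $\beta_t=0$.

The paper is arranged as follows. Section \ref{sec2} collects the facts we need about mild solutions and Malliavin calculus. Section \ref{sec3} reduces the expansions to three estimates on cumulants and characteristic functions. These are verified for Case 1 in Section \ref{sec4} and for Case 2 in Section \ref{sec5}. Some auxiliary lemmas are proved in the Appendix.

The main difficulty in Case 1 is that no second Malliavin derivative is available for a Lipschitz coefficient, so one cannot integrate by parts as in \cite{KN}. We obtain smoothness from the spatial averaging instead. Given the noise up to time $t-h$, the integral over $Q_R$ is close to a sum of about $R/\sqrt h$ locally dependent terms of size $h^{3/4}$. A suitable choice of $h$, depending on the frequency, makes the characteristic function smaller than any negative power of that frequency. Spatial localization of $u$ goes back to Conus, Joseph and Khoshnevisan \cite{CJK} and is the basis of \cite{LM}. Conditioning on a short final time interval is the idea of Fournier and Printems \cite{FP} (see also \cite{DR,LM}), and conditioning plays a related role in the expansions of G\"otze and Hipp \cite{GH}. In Case 2 we use the iterated Gamma operators of Nourdin and Peccati \cite{NP}, which have been applied to expansions of Wiener functionals in \cite{BBNP,TY,MPS,ENP}. The new point there is a mixed norm in which these operators can be estimated with no loss of logarithms.

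From now on $t>0$ is fixed. The constants $C,c>0$ may depend on $t$, $\sigma$ and exponents such as $p,q,r,k,n,M,N$, but not on $R$ or on the Fourier variable. We write $A\asymp B$ when $cB\le A\le CB$.

\section{Preliminaries}\label{sec2}

Let $W$ be the isonormal Gaussian process on $\H=L^2(\R_+\times\R)$. For a Borel set $A\subset\R_+\times\R$, let $\F_A$ be the completed $\sigma$-field generated by the noise in $A$, and put $\F_s=\F_{[0,s]\times\R}$. For adapted $X$ and $p\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{BDG}
\Big\|\int X(s,y)W(ds,dy)\Big\|_p^2\le C\int\|X(s,y)\|_p^2\,dy\,ds.
\end{equation}
In Case 1 the solution is the unique continuous adapted field with locally in time bounded moments such that
\[
u(s,x)=1+\int_{[0,s]\times\R}p_{s-r}(x-y)\sigma(u(r,y))W(dr,dy).
\]
For $0\le r\le s\le t$ and $p\ge2$ it satisfies (see \cite{Wa,CD})
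\begin{equation}\label{mom}
\|u(s,x)\|_p\le C,\qquad\|u(s,x)-u(r,x)\|_p\le C(s-r)^{1/4}.
\end{equation}
We also use the weak comparison principle \cite[Theorem 1.1]{CK}: two solutions of \eqref{SHE} with the same Lipschitz coefficient and ordered initial data remain ordered almost surely.

\subsection{Malliavin calculus}
Our notation is that of \cite{Nu}: $D$ is the derivative, $\D^{k,p}$ and $\D^\infty$ are the Sobolev spaces, and $T_\tau$ is the Ornstein--Uhlenbeck semigroup, with generator $L$. Points of $\R_+\times\R$ are denoted by $a=(s,y)$. For $Y\in\D^{1,2}$ and $X$ adapted and square integrable, the duality formula reads
\begin{equation}\label{dual}
\E\Big[Y\int X(a)W(da)\Big]=\int\E[X(a)D_aY]\,da.
\end{equation}
In Case 1, for any Lipschitz $\sigma$, we have $u(s,x)\in\D^{1,p}$ and
\begin{equation}\label{Du}
\|D_{r,y}u(s,x)\|_p\le Cp_{s-r}(x-y)
\end{equation}
for $s\le t$ and almost all $(r,y)\in(0,s)\times\R$ (see \cite{HNV} and \cite[Theorem 6.4]{CKNP0}).

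\begin{lemma}\label{poincare}
If $Y\in\D^{1,2}$ and $A$ is a Borel set, then $\|Y-\E[Y|\F_A]\|_2^2\le\int_{A^c}\|D_aY\|_2^2\,da$.
\end{lemma}

\begin{proof}
Write $Y=\sum_nI_n(f_n)$ with symmetric kernels. The left side is $\sum_nn!\,\|f_n\mathbf 1_{(A^n)^c}\|^2$. By symmetry this is at most $\sum_nn\,n!\int_{A^c}\|f_n(a,\cdot)\|^2da$, which is the right side.
\end{proof}

For $X\in\D^\infty$ set $\Gamma_0=X$ and $\Gamma_{j+1}=\langle DX,-DL^{-1}\Gamma_j\rangle_\H$. Then $\Gamma_j\in\D^\infty$ and $\kappa_{j+1}(X)=j!\,\E[\Gamma_j]$ (see \cite[Chapter 8]{NP}). By \cite[Proposition 3.11]{BBNP}, for $n\ge1$ and $\xi\in\R$,
\begin{equation}\label{barbour}
\E[Xe^{i\xi X}]=\sum_{j=0}^{n-1}\frac{\kappa_{j+1}(X)}{j!}(i\xi)^j\,\E[e^{i\xi X}]+(i\xi)^n\E[\Gamma_ne^{i\xi X}].
\end{equation}
The identity $-D^nL^{-1}Y=\int_0^\infty e^{-n\tau}T_\tau D^nY\,d\tau$ shows that, for $n\ge1$ and almost all $\mathbf a=(a_1,\dots,a_n)$,
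\begin{equation}\label{mehler}
\|D^n_{\mathbf a}L^{-1}Y\|_p\le\|D^n_{\mathbf a}Y\|_p.
\end{equation}
Finally, suppose that $X\in\D^\infty$ and that $\|DX\|_\H^{-1}$ has moments of all orders. Repeated integration by parts \cite[Proposition 2.1.4]{Nu} yields
\begin{equation}\label{ibp}
|\E[e^{i\xi X}]|\le C_M|\xi|^{-M},
\end{equation}
where $C_M$ depends only on $M$ and on upper bounds for finitely many Sobolev norms of $X$ and moments of $\|DX\|_\H^{-1}$.

\subsection{Notation}
We abbreviate $F_R=F_{R,t}$, $G_R=G_{R,t}$, $\sigma_R=\sigma_{R,t}$ and $\Sigma_R=\Sigma_{R,t}$. For an interval $I$ and $0<h\le t$ put
\[
g_I(s,y):=\int_Ip_{t-s}(x-y)\,dx,\qquad g:=g_{Q_R},\qquad m_R(h):=\int_{t-h}^t\int_\R g^2(s,y)\,dy\,ds.
\]
For $0<r<s\le t$, the Brownian bridge kernel and its average are
\[
K(s,y;r,z):=p_{r(s-r)/s}\Big(z-\frac rsy\Big),\qquad\gamma(s,y):=\int_{Q_R}K(t,x;s,y)\,dx.
\]
We will use several times the following form of Jensen's inequality. If $\nu$ is a probability measure, $X$ is a positive random field and $q>0$, then
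\begin{equation}\label{jensen}
\E\Big[\Big(\int X\,d\nu\Big)^{-q}\Big]\le\int\E[X^{-q}]\,d\nu.
\end{equation}

\section{Existence and expansions of densities}\label{sec3}

The Landau--Kolmogorov inequality on an interval states that a smooth function $\Delta$ satisfies
\begin{equation}\label{LK}
|\Delta^{(l)}(\xi)|\le C_l\big(A+A^{1/2}\|\Delta^{(2l)}\|_\infty^{1/2}\big),\qquad A=\sup_{[\xi,\xi+1]}|\Delta|.
\end{equation}
In particular, a random variable has a density in $\mathcal S(\R)$ as soon as all its moments are finite and its characteristic function decays faster than any power.

\begin{proposition}\label{criterion}
Let $\{X_R\}$ be a family of random variables with mean $0$, variance $1$ and finite moments, and let $\e=\e_R\in(0,1]$. Put $\Phi_R(\xi)=\E[e^{i\xi X_R}]$ and $\Lambda_n(\xi)=\sum_{r=2}^n\kappa_r(X_R)(i\xi)^r/r!$. Assume that, uniformly in $R$:
\begin{itemize}
\item[(A)] $|\kappa_r(X_R)|\le C\e^{r-2}$ for each $r\ge3$;
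\item[(B)] for each $M$ and each $n\ge n_0(M)$, $|\Phi_R(\xi)-e^{\Lambda_n(\xi)}|\le C\e^M$ if $|\xi|\le\e^{-1/4}$;
\item[(C)] for each $M$, $|\Phi_R(\xi)|\le C|\xi|^{-M}$ if $|\xi|\ge\e^{-1/4}$.
\end{itemize}
Then $X_R$ has a density in $\mathcal S(\R)$, and $\sn{f_{X_R}-\mathcal E_N[X_R]}\le C\e^{N+1}$ for all $N$ and $k$.
\end{proposition}

Note that, given (A), it is enough to check (B) for small $\e$ and (C) for large $|\xi|$.

\begin{proof}
By (A), each moment of $X_R$ is bounded in $R$, and the coefficients of $P_j$ are $O(\e^j)$. Take $M=2\max(N+1,k+2)$ and $n\ge\max(n_0(2M),8M+1)$, and let
\[
\Delta(\xi)=\Phi_R(\xi)-e^{-\xi^2/2}\sum_{j=0}^{n-2}P_j(i\xi).
\]
This is the Fourier transform of $f_{X_R}-\mathcal E_{n-2}[X_R]$.

Suppose first that $|\xi|\le\e^{-1/4}$. Consider the entire function
\[
\Psi(w)=\exp\Big(\sum_{r=3}^n\frac{\kappa_r(X_R)}{r!}(i\xi)^rw^{r-2}\Big).
\]
On the disc $|w|\le2\e^{-1/4}$ the $r$th term of the sum is $O(\e^{(r-3)/2})$, so $|\Psi|\le C$ there. The Taylor coefficients of $\Psi$ of order $j\le n-2$ are the $P_j(i\xi)$. Cauchy's estimates therefore give
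\[
\Big|\Psi(1)-\sum_{j=0}^{n-2}P_j(i\xi)\Big|\le C\e^{(n-1)/4}\le C\e^{2M}.
\]
Since $e^{\Lambda_n(\xi)}=e^{-\xi^2/2}\Psi(1)$, (B) yields $|\Delta(\xi)|\le C\e^{2M}$. If instead $|\xi|\ge\e^{-1/4}$, then (C) yields $|\Delta(\xi)|\le C|\xi|^{-5M}$. In both ranges $|\Delta(\xi)|\le C\e^M(1+|\xi|)^{-M}$.

Every derivative of $\Delta$ is bounded uniformly in $R$. By \eqref{LK},
\[
|\Delta^{(l)}(\xi)|\le C\e^{M/2}(1+|\xi|)^{-M/2},\qquad0\le l\le k.
\]
Fourier inversion gives $\sn{f_{X_R}-\mathcal E_{n-2}[X_R]}\le C\e^{N+1}$. The terms of $\mathcal E_{n-2}[X_R]$ with $j>N$ are $O(\e^{N+1})$ in the same norm, and the proof is complete.
\end{proof}

Real random variables $Y_1,\dots,Y_J$ are called $1$-dependent if $(Y_i)_{i<j}$ and $(Y_i)_{i>j}$ are independent for every $j$. The next lemma is a simple case of the method of Heinrich \cite{He}.

\begin{lemma}\label{onedep}
Let $Y_1,\dots,Y_J$ be $1$-dependent with $|Y_j|\le B$, and let $Y=\sum_jY_j$. If $n\ge1$, $\theta\in\R$ and $14B|\theta|\le1$, then
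\[
\E[e^{i\theta Y}]=\exp\Big(\sum_{r=1}^n\frac{\kappa_r(Y)}{r!}(i\theta)^r+\Theta\Big),\qquad|\Theta|\le2J(7B|\theta|)^{n+1}.
\]
\end{lemma}

\begin{proof}
For complex $z$ with $|z|\le1/(7B)$, the variables $\zeta_j=e^{zY_j}-1$ satisfy $|\zeta_j|\le1/6$. Put $\mu_j=\E\prod_{i\le j}(1+\zeta_i)$ and $\mu_0=\mu_{-1}=1$. Expanding the product from the right and using $1$-dependence, we find
\[
\mu_j=\mu_{j-1}+\sum_{l=1}^j\E[\zeta_j\zeta_{j-1}\cdots\zeta_{j-l+1}]\,\mu_{j-l-1}.
\]
We claim that $|\mu_j/\mu_{j-1}-1|\le1/2$. If this holds for all smaller indices, then $|\mu_{j-l-1}/\mu_{j-1}|\le2^l$, and so $|\mu_j/\mu_{j-1}-1|\le\sum_{l\ge1}3^{-l}=1/2$. The claim follows by induction. Hence $\log\E[e^{zY}]=\sum_j\log(\mu_j/\mu_{j-1})$ is analytic in the disc and bounded by $J$. Cauchy's estimates give $|\kappa_r(Y)|/r!\le J(7B)^r$, and it remains to sum over $r>n$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

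In this section we are in Case 1, and $\Phi_R$ is the characteristic function of $F_R$. By the stochastic Fubini theorem,
\[
S_R:=\sigma_RF_R=\int_{[0,t]\times\R}g(s,y)\sigma(u(s,y))W(ds,dy).
\]
Lemma \ref{neg} and \eqref{mom} show that $\E[\sigma^2(u(s,0))]\asymp1$ on $[0,t]$. Thus, by Lemma \ref{mR} and \eqref{BDG},
\begin{equation}\label{var1}
\sigma_R^2\asymp m_R(t)\asymp R\min(1,R),\qquad\sup_{R>0}\|F_R\|_p<\infty.
\end{equation}
We will verify the conditions of Proposition \ref{criterion} with $\e=R^{-1/2}$, $R\ge1$, and then treat $R<1$.

\subsection{Cumulants}

\begin{proposition}\label{cum1}
For each $r\ge2$ there is a number $c_r$ such that $\kappa_r(S_R)=2Rc_r+O(1)$ for $R\ge1$. Moreover $c_2=\alpha_t$ and $c_3=3\beta_t$. If $\sigma$ is monotone and not constant, then $\beta_t\ne0$.
\end{proposition}

\begin{proof}
{\it Step 1.} For $\rho>0$ and $s\le t$ let $u^\rho(s,x)=\E[u(s,x)|\F_{[0,s]\times[x-\rho,x+\rho]}]$. By Lemma \ref{poincare} and \eqref{Du},
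\[
\|u(s,x)-u^\rho(s,x)\|_2^2\le C\int_0^t\int_{|y|>\rho}p_v^2(y)\,dy\,dv\le Ce^{-\rho^2/t}.
\]
The inequality $\E|X|^p\le\|X\|_2\|X\|_{2p-2}^{p-1}$ and \eqref{mom} then give
\begin{equation}\label{loc}
\|u(s,x)-u^\rho(s,x)\|_p\le Ce^{-c\rho^2}.
\end{equation}
For $z\in\R^{r-1}$, let $k_r(z)$ be the joint cumulant of $u(t,0),u(t,z_1),\dots,u(t,z_{r-1})$, and let $d(z)$ be the diameter of $\{0,z_1,\dots,z_{r-1}\}$. These points split into two groups at distance at least $2\rho:=d(z)/(r-1)$. If we replace $u$ by $u^\rho$, the two groups become independent and the joint cumulant vanishes. Hence $|k_r(z)|\le Ce^{-cd(z)^2}$ by \eqref{loc}. By stationarity and multilinearity,
\[
\kappa_r(S_R)=\int_{\R^{r-1}}(2R-d(z))_+\,k_r(z)\,dz=2R\int_{\R^{r-1}}k_r(z)\,dz+O(1).
\]

\noindent{\it Step 2.} Let $\chi(s,z)=\Cov(u(s,z),\sigma^2(u(s,0)))$. Using \eqref{loc} with $\rho=|z|/2$, we get $|\chi(s,z)|\le Ce^{-cz^2}$. The continuous martingale
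\[
\mathcal M_s=\E[S_R|\F_s]=\int_\R g(s,y)(u(s,y)-1)\,dy
\]
satisfies $d\langle\mathcal M\rangle_s=\int g^2(s,y)\sigma^2(u(s,y))\,dy\,ds$. By It\^o's formula,
\begin{align*}
\E[S_R^2]&=\int_0^t\E[\sigma^2(u(s,0))]\int_\R g^2(s,y)\,dy\,ds,\\
\E[S_R^3]&=3\,\E\int_0^t\mathcal M_s\,d\langle\mathcal M\rangle_s=3\int_0^t\!\!\int_\R\chi(s,z)\int_\R g^2(s,y)g(s,y+z)\,dy\,dz\,ds.
\end{align*}
After division by $2R$, both integrals in $y$ lie in $[0,1]$ and tend to $1$ as $R\to\infty$. Dominated convergence gives $c_2=\alpha_t$ and $c_3=3\beta_t$.

\medskip\noindent{\it Step 3.} Let $\sigma$ be monotone, and let $I$ be the component of $\{\sigma\ne0\}$ that contains $1$. A finite endpoint of $I$ is a constant solution of \eqref{SHE}, so $u$ stays in $\overline I$ by comparison. Thus $\sigma^2(u)=\zeta(u)$, where $\zeta=\sigma^2\mathbf 1_I$ is continuous and monotone on $\R$.

It is known that $\sigma(u(r,y))D_{r,y}u(s,0)\ge0$; see the proof of \cite[Proposition 4.2]{KN}. For a smooth monotone function $\widetilde\zeta$ with bounded derivative, \eqref{dual} gives
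\[
\Cov\big(u(s,z),\widetilde\zeta(u(s,0))\big)=\int_0^s\!\!\int_\R p_{s-r}(z-y)\,\E\big[\widetilde\zeta'(u(s,0))\,\sigma(u(r,y))D_{r,y}u(s,0)\big]dy\,dr.
\]
Approximating $\zeta$ by such functions, we see that $\chi$ does not change sign. It is also continuous in $z$.

Suppose that $\beta_t=0$. Then $\Cov(u(s,0),\zeta(u(s,0)))=0$ for almost every $s<t$. As $\zeta$ is monotone, $\sigma^2(u(s,0))$ is deterministic for these $s$, and by stationarity so is $\sigma^2(u(s,y))$. Consequently, for every $s\in(0,t]$, $u(s,0)$ is the terminal value of a continuous martingale with a deterministic, nonzero bracket. It is therefore a nondegenerate Gaussian variable. This forces $\sigma^2$, and hence $\sigma$, to be constant on $\R$.
\end{proof}

\subsection{Approximation by $1$-dependent sums}
For $0<h\le t$ put
\[
X_h:=S_R-\E[S_R|\F_{t-h}]=\int_{[t-h,t]\times\R}g(s,y)\sigma(u(s,y))W(ds,dy).
\]

\begin{lemma}\label{blocks}
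Let $0<h\le t$ and $\lambda\ge1$, and assume that $\rho:=\lambda\sqrt h\le R$. Set $B=\lambda\sqrt{\rho h}$ and $J=\lfloor R/\rho\rfloor$. There are random variables $Y_1,\dots,Y_J$, bounded by $B$ and $1$-dependent conditionally on $\F_{t-h}$, whose sum $Y$ satisfies
\[
\|X_h-Y\|_p\le CJB\lambda^{-M}
\]
for all $p\ge2$ and $M\ge1$. The constant does not depend on $R$, $h$ or $\lambda$.
\end{lemma}

\begin{proof}
Divide $Q_R$ into consecutive intervals $I_1,\dots,I_J$ of equal length. This length lies in $[2\rho,4\rho]$. Then $X_h=\sum_jZ_j$, where
\[
Z_j=\int_{I_j}\big(u(t,x)-\E[u(t,x)|\F_{t-h}]\big)dx=\int_{[t-h,t]\times\R}g_{I_j}(s,y)\sigma(u(s,y))W(ds,dy).
\]
Since $0\le g_{I_j}\le1$ and $\int g_{I_j}(s,y)dy\le4\rho$, \eqref{BDG} gives $\|Z_j\|_p\le C\sqrt{\rho h}$ for every $p$. Let $I_j^\rho$ be the $\rho$-neighborhood of $I_j$, and define
\[
A_j=([0,t-h]\times\R)\cup([t-h,t]\times I_j^\rho),\qquad Z_j'=\E[Z_j|\F_{A_j}],\qquad Y_j=Z_j'\mathbf 1_{\{|Z_j'|\le B\}}.
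\]
The sets $\bigcup_{i<j}I_i^\rho$ and $\bigcup_{i>j}I_i^\rho$ share at most one point. Hence the $Y_j$ are $1$-dependent once the noise before time $t-h$ is fixed.

For $s\in(t-h,t)$, \eqref{Du} gives $\|D_{s,y}Z_j\|_2\le Cg_{I_j}(s,y)$. If in addition $y\notin I_j^\rho$, then $g_{I_j}(s,y)\le e^{-\lambda^2/2}$. By Lemma \ref{poincare}, $\|Z_j-Z_j'\|_2^2\le C\rho h\,e^{-\lambda^2/2}$. Interpolating as in \eqref{loc}, we obtain
\[
\|Z_j-Z_j'\|_p\le C\sqrt{\rho h}\,e^{-c\lambda^2}.
\]
Finally,
\[
\|Z_j'-Y_j\|_p\le B^{-M}\|Z_j'\|_{p(M+1)}^{M+1}\le C\sqrt{\rho h}\,\lambda^{-M}.
\]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Estimates of the characteristic function}

\begin{proposition}\label{low1}
Condition {\rm(B)} holds for $X_R=F_R$ and $\e=R^{-1/2}$, $R\ge1$.
\end{proposition}

\begin{proof}
We may take $R$ large. Apply Lemma \ref{blocks} with $h=t$ and $\lambda=R^{1/16}$. Then $X_h=S_R$, the $Y_j$ are $1$-dependent, $J\le CR$ and $B\le CR^{1/8}$. Moreover $\|S_R-Y\|_p$ decays faster than any power of $R$. By \eqref{var1}, the same is true of $\kappa_r(Y/\sigma_R)-\kappa_r(F_R)$ for each $r\ge1$.

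Let $|\xi|\le R^{1/8}$ and $\theta=\xi/\sigma_R$, so that $B|\theta|\le CR^{-1/4}$. For $n\ge4M+3$, Lemma \ref{onedep} gives
\[
\E[e^{i\theta Y}]=\exp\big(\Lambda_n(\xi)+O(R^{-M})\big).
\]
The left side has modulus at most $1$, so it differs from $e^{\Lambda_n(\xi)}$ by $O(R^{-M})$. It also differs from $\Phi_R(\xi)$ by at most $|\theta|\,\|S_R-Y\|_1=O(R^{-M})$.
\end{proof}

\begin{proposition}\label{high1}
Fix $R_0>0$ and $M\ge1$. There is a constant $C$, depending also on $R_0$, such that $|\Phi_R(\xi)|\le C|\xi|^{-M}$ whenever $R\ge R_0$ and $|\xi|\ge R^{1/8}$.
\end{proposition}

\begin{proof}
We may take $|\xi|$ large. Choose
\[
\lambda=|\xi|^{1/12},\qquad h=\lambda\,\xi^{-2},\qquad\theta=\xi/\sigma_R.
\]
Then $h\le t$ and $\rho=\lambda\sqrt h=|\xi|^{-7/8}\le R_0$, so Lemma \ref{blocks} applies. Since $\sigma_R^2\asymp R$ for $R\ge R_0$, we have
\begin{equation}\label{scales}
\theta^2Rh\asymp\lambda,\qquad B|\theta|\le C\lambda^{9/4}|\xi|^{-1/2}=C\lambda^{-15/4},\qquad JB^2\theta^2\le\lambda^2\theta^2Rh\le C\lambda^3.
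\end{equation}
In particular $14B|\theta|\le1$ and $J(B|\theta|)^3\le C$. Also $J\le R/\rho\le|\xi|^9$. The exponent in Lemma \ref{blocks} is arbitrary, so
\begin{equation}\label{err}
\|\theta(X_h-Y)\|_2\le C|\xi|^{-M}.
\end{equation}

Write $\E'$ and $\Var'$ for the conditional expectation and variance given $\F_{t-h}$. Lemma \ref{onedep} with $n=2$, applied to the conditional law, gives
\[
|\E'[e^{i\theta Y}]|\le C\exp(-\theta^2\Var'(Y)/2).
\]
The variable $V:=\Var'(X_h)$ satisfies $V\le2\Var'(Y)+2\E'[(X_h-Y)^2]$. Since $e^{-x}\le e^{-x-y}+y$ for $x,y\ge0$, it follows that
\[
\exp(-\theta^2\Var'(Y)/2)\le e^{-\theta^2V/4}+\theta^2\,\E'[(X_h-Y)^2].
\]
As $S_R-X_h$ is $\F_{t-h}$-measurable, these bounds and \eqref{err} yield
\begin{equation}\label{almost}
|\Phi_R(\xi)|\le\E\big|\E'[e^{i\theta X_h}]\big|\le C\,\E[e^{-\theta^2V/4}]+C|\xi|^{-M}.
\end{equation}
Now $V=\E'\int_{t-h}^t\int_\R g^2(s,y)\sigma^2(u(s,y))\,dy\,ds$. The conditional Jensen inequality, \eqref{jensen} and Lemma \ref{neg} give $\E[V^{-q}]\le Cm_R(h)^{-q}$ for every $q>0$. Because $h\le R^2$, Lemma \ref{mR} gives $m_R(h)\ge cRh$. Therefore, by \eqref{scales},
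\[
\E[e^{-\theta^2V/4}]\le C\,\E[(\theta^2V)^{-q}]\le C\lambda^{-q}.
\]
We conclude by taking $q=12M$ and substituting into \eqref{almost}.
\end{proof}

\subsection{Small values of $R$}
Proposition \ref{high1} and \eqref{LK} show that $F_R$ has a density in $\mathcal S(\R)$ for each $R>0$. The constants obtained in this way blow up as $R\to0$. To get a uniform bound we freeze the coefficient, as in \cite{FP,DR}, and use the fact that the density is already known to be bounded.

\begin{proposition}\label{small}
We have $\sup_{0<R\le1}\|f_{F_R}\|_\infty<\infty$.
\end{proposition}

\begin{proof}
Let $R\le1$ and $f=f_{F_R}$. The function $\mu(h)=m_R(h)/\sigma_R^2$ is continuous and tends to $0$ at $0$. By Lemma \ref{mR} and \eqref{var1}, $\mu(h)\ge ch$ on $(0,t]$. Hence there is $\eta_0\in(0,1)$, independent of $R$, such that for each $\eta\le\eta_0$ we can choose $h\le t$ with $\mu(h)=\eta^{7/4}$. This $h$ satisfies $h\le C\eta^{7/4}$. Define
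\[
\widetilde F=\E[F_R|\F_{t-h}]+\frac1{\sigma_R}\int_{[t-h,t]\times\R}g(s,y)\sigma(u(t-h,y))W(ds,dy).
\]
By \eqref{BDG} and \eqref{mom},
\begin{equation}\label{freeze}
\|F_R-\widetilde F\|_p\le C\mu(h)^{1/2}h^{1/4}\le C\eta^{21/16}.
\end{equation}
Given $\F_{t-h}$, the variable $\widetilde F$ is Gaussian. By \eqref{jensen} and Lemma \ref{neg}, its conditional variance $\widetilde V$ satisfies $\E[\widetilde V^{-q}]\le C\eta^{-7q/4}$.

Fix a real even $\psi\in\mathcal S(\R)$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_\eta=\eta^{-1}\psi(\cdot/\eta)$ and $\omega_\eta=\psi_\eta-\psi_{2\eta}$. The Fourier transform of $\omega_\eta$ is bounded uniformly in $\eta$ and supported in $\{1/2\le\eta|\xi|\le2\}$. Taking $q=8$ above, we obtain
\[
|\E[\omega_\eta(x-\widetilde F)]|\le C\eta^{-1}\E[e^{-\widetilde V/(8\eta^2)}]\le C\eta.
\]
On the event $\{|F_R-\widetilde F|\le\eta^{5/4}\}$, the mean value theorem gives
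\[
|\omega_\eta(x-F_R)-\omega_\eta(x-\widetilde F)|\le C\eta^{1/4}\,\eta^{-1}\big(1+|x-F_R|/\eta\big)^{-2}.
\]
The expectation of the right side is at most $C\eta^{1/4}\|f\|_\infty$. By \eqref{freeze} with $p=32$, the complementary event has probability at most $C\eta^2$, while $\|\omega_\eta\|_\infty\le C/\eta$. Altogether,
\[
\|f*\omega_\eta\|_\infty\le C\eta^{1/4}(1+\|f\|_\infty),\qquad\eta\le\eta_0.
\]
Since $f=f*\psi_{2^{-l}}+\sum_{j>l}f*\omega_{2^{-j}}$, we deduce that, whenever $2^{-l}\le\eta_0$,
\[
\|f\|_\infty\le C2^l+C2^{-l/4}(1+\|f\|_\infty).
\]
We know that $\|f\|_\infty<\infty$, so the last term can be absorbed by choosing $l$ large, independently of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\e=R^{-1/2}$, $R\ge1$. Condition (A) follows from Proposition \ref{cum1} and \eqref{var1}. Conditions (B) and (C) are Propositions \ref{low1} and \ref{high1}. Proposition \ref{criterion} then gives (ii). We have already seen that the density belongs to $\mathcal S(\R)$ for every $R>0$. The bound in (i) follows from (ii) with $N=k=0$ when $R\ge1$, and from Proposition \ref{small} when $R<1$. Finally, Proposition \ref{cum1} gives
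\[
\frac{\kappa_3(F_R)}6=\frac{\beta_t}{(2\alpha_t)^{3/2}\sqrt R}+O(R^{-3/2}).
\]
So (iii) follows from (ii) with $N=1$ and the last assertion of Proposition \ref{cum1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We are now in Case 2. Dividing the mild equation by the heat kernel gives (see \cite{CKNP})
\[
U(s,y)=1+\int_{[0,s]\times\R}K(s,y;r,z)U(r,z)W(dr,dz).
\]
Consequently,
\[
\Sigma_RG_R=\int_{[0,t]\times\R}\gamma(s,y)U(s,y)W(ds,dy).
\]
For $\mathbf a=(a_1,\dots,a_n)$, with $a_j=(s_j,y_j)$ and $0<s_1<\dots<s_n<t$, put
\[
K_x(\mathbf a)=K(t,x;a_n)K(a_n;a_{n-1})\cdots K(a_2;a_1),\qquad\gamma_n(\mathbf a)=\int_{Q_R}K_x(\mathbf a)\,dx.
\]
We extend both functions by symmetry. The $n$th chaos kernel of $U(t,x)$ is $K_x/n!$. As a function of $(y_1,\dots,y_n)$, $K_x$ is the joint density at the times $s_1,\dots,s_n$ of a Brownian bridge from $(0,0)$ to $(t,x)$. Hence, for each $j$,
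\begin{equation}\label{marg}
\int_{\R^{n-1}}\gamma_n(\mathbf a)\prod_{i\ne j}dy_i=\gamma(a_j),\qquad\int_{\R^n}\gamma_n(\mathbf a)\,dy_1\cdots dy_n=2R.
\end{equation}
A direct computation also gives
\begin{equation}\label{K2}
\int_0^s\!\!\int_\R K^2(s,y;r,z)\,dz\,dr=\frac{\sqrt{\pi s}}2.
\end{equation}

The variable $U(t,0)$ has finite moments of all positive orders \cite[Theorem 2.4]{CD} and of all negative orders \cite[Theorem 1]{MF}. By stationarity and Brownian scaling of the chaos expansion, for $s\le t$ the variable $U(s,y)$ has the law of $T_\tau U(t,0)$, where $e^{-\tau}=(s/t)^{1/4}$. Mehler's formula and Jensen's inequality give the first of the two estimates
\begin{equation}\label{momU}
\sup_{0<s\le t,\ y\in\R}\E\big[U(s,y)^p+U(s,y)^{-p}\big]<\infty,\qquad\|U(s,y)-1\|_p\le Cs^{1/4}.
\end{equation}
The second one then follows from \eqref{BDG} and \eqref{K2}.

We have $U(t,x)\in\D^\infty$ by \cite[Proposition 5.1]{CHN}. Let $Z(s,y;r,z)$ be the solution at $(s,y)$ started from $\delta_z$ at time $r$. Differentiating the chaos expansion gives, for ordered times,
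\[
D^n_{\mathbf a}u(t,x)=Z(t,x;a_n)Z(a_n;a_{n-1})\cdots Z(a_2;a_1)u(a_1).
\]
Dividing each factor by its mean, we get
\begin{equation}\label{prod}
D^n_{\mathbf a}U(t,x)=K_x(\mathbf a)\,U_0U_1\cdots U_n,
\end{equation}
where $U_j$ has the law of $U(s_{j+1}-s_j,0)$, with $s_0=0$ and $s_{n+1}=t$. The same holds with any $s\le t$ in place of $t$. In particular we recover the bound $\|D_{\mathbf a}^nU(t,x)\|_p\le CK_x(\mathbf a)$ of \cite[Corollary 1.2]{KN2}, and so
\begin{equation}\label{DG}
\|D^n_{\mathbf a}G_R\|_p\le C\gamma_n(\mathbf a)/\Sigma_R.
\end{equation}

\begin{proposition}\label{high2}
For every $M$, $|\E[e^{i\xi G_R}]|\le C|\xi|^{-M}$ for all $R>0$ and $\xi\ne0$.
\end{proposition}

\begin{proof}
By the It\^o isometry and \eqref{momU}, $\Sigma_R\asymp\|\gamma\|_\H$, and by \eqref{BDG} the moments of $G_R$ are bounded in $R$. Integrating in $a_1,\dots,a_{n-1}$ successively and using \eqref{K2}, we get $\|\gamma_n\|_{\H^{\otimes n}}\le C\|\gamma\|_\H$. Thus \eqref{DG} and Minkowski's inequality show that each Sobolev norm of $G_R$ is bounded in $R$.

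By \eqref{prod} with $n=1$, the ratio $\Sigma_RD_aG_R/\gamma(a)$ is an average of the variables $U_0U_1$ with respect to the probability measure $K_x(a)\,dx/\gamma(a)$ on $Q_R$. By \eqref{jensen} and \eqref{momU}, its negative moments are bounded uniformly in $a$ and $R$. In turn, $\Sigma_R^2\|DG_R\|_\H^2/\|\gamma\|_\H^2$ is the average of the square of this ratio with respect to $\gamma^2(a)\,da/\|\gamma\|_\H^2$. A second use of \eqref{jensen} gives $\sup_{R>0}\E\|DG_R\|_\H^{-q}<\infty$ for every $q$. The result follows from \eqref{ibp}.
\end{proof}

For the rest of this section, $R\ge2$ and $\e=\sqrt{\log R/R}$.

\begin{proposition}\label{cum2}
We have $\Sigma_R^2=4tR\log R+O(R)$, $\Sigma_R^2\asymp R\log R$, and
\[
\kappa_3(G_R)=3\sqrt t\,\e\,\big(1+O(1/\log R)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{momU}, $\E[U^2(s,y)]=1+O(s^{1/2})$. The first assertion, whose leading term is known from \cite{CKNP}, thus follows from the It\^o isometry and Lemma \ref{kernel}(b). The second follows because $\Sigma_R$ is positive and continuous in $R$.

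Let $\mathcal M_s=\Sigma_R\E[G_R|\F_s]$. By It\^o's formula,
\[
\Sigma_R^3\,\E[G_R^3]=3\int_0^t\!\!\int_\R\gamma^2(s,y)\,\E[\mathcal M_sU^2(s,y)]\,dy\,ds,
\]
and by \eqref{dual},
\[
\E[\mathcal M_sU^2(s,y)]=2\int_0^s\!\!\int_\R\gamma(r,z)\,\E\big[U(r,z)U(s,y)D_{r,z}U(s,y)\big]\,dz\,dr.
\]
By \eqref{prod}, the last expectation is $K(s,y;r,z)$ times the mean of a product of four variables. By \eqref{momU}, each of them is $1+O(s^{1/4})$ in $L^4(\Omega)$. With the notation of Lemma \ref{kernel}(c), we therefore have
\[
\E[\mathcal M_sU^2(s,y)]=2\widetilde\gamma(s,y)\big(1+O(s^{1/4})\big).
\]
By parts (b) and (c) of that lemma, the error term contributes at most $CR\log R\int_0^ts^{-3/4}ds$, and
\[
\Sigma_R^3\,\E[G_R^3]=24t^2R(\log R)^2+O(R\log R).
\]
Dividing by $\Sigma_R^3$ completes the proof.
\end{proof}

We remark that, with $w=\gamma U/\Sigma_R$ and $D_w=\langle D\,\cdot\,,w\rangle_\H$, duality gives $\E[G_R^3]=2\E[D_w(D_wG_R)]$. So $\|D_w(D_wG_R)\|_2\ge c\e$ for large $R$, and the bound $C(R\log R)^{-1/2}$ given for this norm in the arXiv version of \cite{KN} needs a logarithmic correction. We do not use that bound, and the statement of \cite[Theorem 1.2]{KN} follows from Theorem \ref{thm2}.

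\begin{proposition}\label{gamma}
The iterated Gamma operators of $G_R$ satisfy $\|\Gamma_j\|_p\le C\e^{j-1}$ for all $j\ge1$ and $p\ge2$.
\end{proposition}

\begin{proof}
For an $\F_t$-measurable $Y\in\D^\infty$, put $[Y]_{0,p}=\|Y\|_p$ and, for $n\ge1$,
\[
[Y]_{n,p}=\operatorname*{ess\,sup}_{(s_1,\dots,s_n)\in(0,t)^n}\int_{\R^n}\|D^n_{\mathbf a}Y\|_p\,dy_1\cdots dy_n.
\]
By \eqref{DG}, \eqref{marg} and Proposition \ref{cum2},
\begin{equation}\label{start}
[\Gamma_0]_{n,p}\le CR/\Sigma_R\le C\e^{-1},\qquad n\ge1.
\end{equation}
Let $n\ge0$ and $j\ge0$. The Leibniz rule, H\"older's inequality and \eqref{mehler} give
\[
\|D^n_{\mathbf a}\Gamma_{j+1}\|_p\le\sum_{I\subset\{1,\dots,n\}}\int_0^t\!\!\int_\R\big\|D^{1+|I|}_{(s,y),\mathbf a_I}G_R\big\|_{2p}\,\big\|D^{1+|I^c|}_{(s,y),\mathbf a_{I^c}}\Gamma_j\big\|_{2p}\,dy\,ds.
\]
We integrate first in the variables $y_i$, $i\in I$, which appear only in the first factor. By \eqref{DG} and \eqref{marg}, the result is at most $C\sup_z\gamma(s,z)/\Sigma_R$, which does not depend on $y$. We then integrate the second factor in $y$ and in the remaining $y_i$, which gives at most $[\Gamma_j]_{1+|I^c|,2p}$. Finally we integrate in $s$ and use Lemma \ref{kernel}(a). This yields
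\[
[\Gamma_{j+1}]_{n,p}\le\frac{C\log R}{\Sigma_R}\max_{1\le l\le n+1}[\Gamma_j]_{l,2p}\le C\e\max_{1\le l\le n+1}[\Gamma_j]_{l,2p}.
\]
Starting from \eqref{start}, induction on $j$ gives $[\Gamma_j]_{n,p}\le C\e^{j-1}$ for all $j\ge1$, $n\ge0$ and $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{high2} and \eqref{LK} show that $G_R$ has a density in $\mathcal S(\R)$ for every $R>0$. Proposition \ref{high2} also gives condition (C) for $X_R=G_R$. Condition (A) follows from Proposition \ref{gamma}, since $\kappa_r(G_R)=(r-1)!\,\E[\Gamma_{r-1}]$.

To check (B), let $\Phi_R$ be the characteristic function of $G_R$. By \eqref{barbour} and Proposition \ref{gamma},
\[
\Phi_R'(\xi)=\Lambda_n'(\xi)\Phi_R(\xi)+O(|\xi|^n\e^{n-1}).
\]
For $|\xi|\le\e^{-1/4}$, (A) gives $\operatorname{Re}\Lambda_n'(\xi)=-\xi\,(1+O(\e^2\xi^2))$. So, when $\e$ is small, $\operatorname{Re}\Lambda_n$ is a decreasing function of $|\xi|$ in this range. By variation of constants,
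\[
|\Phi_R(\xi)-e^{\Lambda_n(\xi)}|\le C|\xi|^{n+1}\e^{n-1}\le C\e^{(3n-5)/4},
\]
which proves (B). Proposition \ref{criterion} now gives \eqref{exp2}. Taking $N=1$ and using Proposition \ref{cum2}, we obtain \eqref{first2}, because $\e^2+\e/\log R\le C(R\log R)^{-1/2}$.
\end{proof}

\appendix
\section{}

For a fixed time, the next lemma is \cite[Lemma 4.3]{LM}. We give a proof because we need uniformity in time. Its first step is the stopping time argument of Mueller and Nualart \cite{MN}, with the dependence on the coefficient made explicit.

\begin{lemma}\label{neg}
In Case 1, $\sup_{0\le s\le t}\E|\sigma(u(s,0))|^{-q}<\infty$ for every $q>0$.
\end{lemma}

\begin{proof}
Let $\ell>0$ be a Lipschitz constant of $\sigma$, and let $\mathcal C$ be the class of $\ell$-Lipschitz functions that vanish at $0$.

\medskip\noindent{\it Step 1.} Let $w$ solve \eqref{SHE} with $w(0,\cdot)\equiv1$ and a coefficient $\varsigma\in\mathcal C$. We show that
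\begin{equation}\label{negw}
\sup_{\varsigma\in\mathcal C}\ \sup_{0\le s\le t}\E[w(s,0)^{-q}]<\infty.
\end{equation}
Consider first the solution $\overline w$ with initial condition $\mathbf 1_{[-1,1]}$ and any coefficient in $\mathcal C$. For $s\le1$, its deterministic part is at least $1/3$ on $[-1,1]$. Its stochastic part vanishes at $s=0$ and has $L^p(\Omega)$ increments bounded by $C(|s-s'|^{1/4}+|x-x'|^{1/2})$, where $C$ depends only on $p$ and $\ell$. By Kolmogorov's continuity theorem,
\[
\P\Big(\inf_{[0,h]\times[-1,1]}\overline w\le1/4\Big)\le Ch^{1/5},\qquad0<h\le1,
\]
with $C$ depending only on $\ell$.

Let $\tau_j=\inf\{s\ge0:\min_{|x|\le1}w(s,x)\le4^{-j}\}$, so that $\tau_0=0$. By comparison, $w\ge0$. On $\{\tau_j<\infty\}$, the field $4^jw(\tau_j+\cdot,\cdot)$ solves \eqref{SHE} with the coefficient $4^j\varsigma(4^{-j}\,\cdot)\in\mathcal C$, and its initial condition dominates $\mathbf 1_{[-1,1]}$. The strong Markov property and the comparison principle give, on this event,
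\[
\P(\tau_{j+1}-\tau_j\le h\,|\,\F_{\tau_j})\le Ch^{1/5}.
\]
Choose $h$ such that $Ch^{1/5}+e^{-1/h}\le4^{-q-1}$. Conditioning successively, we obtain $\E[e^{-\tau_j/h^2}]\le4^{-j(q+1)}$. Hence, for $s\le t$,
\[
\P(w(s,0)\le4^{-j})\le\P(\tau_j\le t)\le e^{t/h^2}4^{-j(q+1)},
\]
and \eqref{negw} follows.

\medskip\noindent{\it Step 2.} Let $0<\eta\le|\sigma(1)|/2$, and let $z$ be any point with $|\sigma(z)|\le\eta$. Then $|1-z|\ge|\sigma(1)|/(2\ell)$. The field $v=(u-z)/(1-z)$ solves \eqref{SHE} with initial condition $1$ and coefficient
\[
\sigma_z(x)=\frac{\sigma(z+(1-z)x)}{1-z}.
\]
This function is $\ell$-Lipschitz and $|\sigma_z(0)|\le C\eta$. Let $w$ be the solution with the same noise and initial condition and with coefficient $\sigma_z-\sigma_z(0)\in\mathcal C$. By \eqref{BDG} and Gronwall's lemma, $\|v(s,0)-w(s,0)\|_{2p}\le C\eta$ for $s\le t$, where $C$ does not depend on $z$ or $\eta$. Together with \eqref{negw}, this gives
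\[
\P(v(s,0)\le0)\le\E\big[|v(s,0)-w(s,0)|^p\,w(s,0)^{-p}\big]\le C\eta^p.
\]
The closed set $\{|\sigma|\le\eta\}$ does not contain $1$. If $u(s,0)$ belongs to it, then $v(s,0)\le0$ either when $z$ is its nearest point to the left of $1$, or when $z$ is its nearest point to the right of $1$. Therefore $\P(|\sigma(u(s,0))|\le\eta)\le C\eta^p$ for every $p$, uniformly in $s\le t$.
\end{proof}

\begin{lemma}\label{mR}
For $R>0$ and $0<h\le t$, $m_R(h)\asymp R\min(h,R\sqrt h)$.
\end{lemma}

\begin{proof}
By the semigroup property,
\[
\int_\R g^2(t-s,y)\,dy=\int_\R(2R-|z|)_+\,p_{2s}(z)\,dz.
\]
The right side lies between $R\int_{|z|\le R}p_{2s}(z)dz$ and $2R\int_{|z|\le2R}p_{2s}(z)dz$. It is therefore comparable to $R\min(1,R/\sqrt s)$. Now integrate over $s\in(0,h)$.
\end{proof}

\begin{lemma}\label{kernel}
Let $R\ge2$.
\begin{itemize}
\item[(a)] $\int_0^t\sup_y\gamma(s,y)\,ds\le C\log R$.
\item[(b)] $\int_\R\gamma^2(s,y)\,dy\le2Rt/s$, and $\|\gamma\|_\H^2=4tR\log R+O(R)$.
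\item[(c)] The function $\widetilde\gamma(s,y):=\int_0^s\int_\R\gamma(r,z)K(s,y;r,z)\,dz\,dr$ is at most $C\log R$, and
\[
\int_0^t\!\!\int_\R\gamma^2(s,y)\widetilde\gamma(s,y)\,dy\,ds=4t^2R(\log R)^2+O(R\log R).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi_v=p_{v^2}*\mathbf 1_{[-1,1]}$. Then
\begin{equation}\label{pi}
0\le\pi_v\le\min(1,1/v),\qquad\int_\R\pi_v=2,\qquad\|\pi_v-\mathbf 1_{[-1,1]}\|_{L^1(\R)}\le2v.
\end{equation}
With $y=sRw/t$ and $0<r<s<t$, scaling and the semigroup property give
\[
\gamma(s,y)=\frac ts\,\pi_{v(s)}(w),\qquad\int_\R\gamma(r,z)K(s,y;r,z)\,dz=\frac tr\,\pi_{v(r,s)}(w),
\]
where
\[
v(s)^2=\frac{t(t-s)}{sR^2},\qquad v(r,s)^2=v(r)^2+\frac{t^2(s-r)}{rsR^2}.
\]
Put $s_*=t/R^2\le t/4$, so that $\log(t/s_*)=2\log R$. We have $v(s)\le v(r)\le v(r,s)\le C/(R\sqrt r)$, and $v(r)\ge c/(R\sqrt r)$ when $r\le s_*$.

(a) By \eqref{pi}, $\gamma(s,y)\le CR/\sqrt s$ for $s\le s_*$, and $\gamma(s,y)\le t/s$ for all $s$. The claim follows by integration.

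(b) We have $\int\gamma^2(s,y)dy=(Rt/s)\int\pi_{v(s)}^2$. By \eqref{pi}, the last integral is at most $2$. It equals $2+O(1/(R\sqrt s))$, and it is $O(R\sqrt s)$ for $s\le s_*$. Splitting the time integral at $s_*$ gives
\[
\|\gamma\|_\H^2=2Rt\log(t/s_*)+O(R).
\]

(c) The upper bound follows from (a), because $K(s,y;r,\cdot)$ is a probability density. The integral equals
\[
Rt^2\int_{0<r<s<t}\Pi(r,s)\,\frac{dr\,ds}{rs},\qquad\text{where}\quad\Pi(r,s)=\int_\R\pi_{v(s)}^2(w)\,\pi_{v(r,s)}(w)\,dw.
\]
By \eqref{pi}, $\Pi(r,s)=2+O(1/(R\sqrt r))$, and $\Pi(r,s)\le CR\sqrt r$ for $r\le s_*$. The constant $2$ on the region $s_*<r<s<t$ contributes $(\log(t/s_*))^2=4(\log R)^2$ to the double integral. The remainder is bounded by
\[
\frac CR\int_{s_*}^tr^{-3/2}\log\frac tr\,dr+CR\int_0^{s_*}r^{-1/2}\log\frac tr\,dr\le C\log R.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions. {\it Comm. Pure Appl. Math.} {\bf 64} (2011), 466--537.

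\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati. Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants. {\it ALEA} {\bf 9} (2012), 473--500.

\bibitem{CD} L. Chen and R. C. Dalang. Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions. {\it Ann. Probab.} {\bf 43} (2015), 3006--3051.

\bibitem{CHN} L. Chen, Y. Hu and D. Nualart. Regularity and strict positivity of densities for the nonlinear stochastic heat equation. {\it Mem. Amer. Math. Soc.} {\bf 273} (2021).

\bibitem{CKNP0} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu. Spatial ergodicity for SPDEs via Poincar\'e-type inequalities. {\it Electron. J. Probab.} {\bf 26} (2021).

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu. Spatial ergodicity and central limit theorems for parabolic Anderson model with delta initial condition. {\it J. Funct. Anal.} {\bf 282} (2022). arXiv:2005.10417.

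\bibitem{CK} L. Chen and K. Kim. On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 53} (2017), 358--388.

\bibitem{CJK} D. Conus, M. Joseph and D. Khoshnevisan. On the chaotic character of the stochastic heat equation, before the onset of intermittency. {\it Ann. Probab.} {\bf 41} (2013), 2225--2260.

\bibitem{DR} A. Debussche and M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. {\it Probab. Theory Related Fields} {\bf 158} (2014), 575--596.

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati. Optimal local central limit theorems on Wiener chaos. arXiv:2511.21496.

\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. {\it Bernoulli} {\bf 16} (2010), 343--360.

\bibitem{GH} F. G\"otze and C. Hipp. Asymptotic expansions for sums of weakly dependent random vectors. {\it Z. Wahrsch. Verw. Gebiete} {\bf 64} (1983), 211--239.

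\bibitem{He} L. Heinrich. A method for the derivation of limit theorems for sums of $m$-dependent random variables. {\it Z. Wahrsch. Verw. Gebiete} {\bf 60} (1982), 501--515.

\bibitem{HLN} Y. Hu, F. Lu and D. Nualart. Convergence of densities of some functionals of Gaussian processes. {\it J. Funct. Anal.} {\bf 266} (2014), 814--875.

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari. A central limit theorem for the stochastic heat equation. {\it Stochastic Process. Appl.} {\bf 130} (2020), 7170--7184.

\bibitem{KN} S. Kuzgun and D. Nualart. Convergence of densities of spatial averages of stochastic heat equation. {\it Stochastic Process. Appl.} {\bf 151} (2022), 68--100. arXiv:2108.09531.

\bibitem{KN2} S. Kuzgun and D. Nualart. Feynman--Kac formula for iterated derivatives of the parabolic Anderson model. {\it Potential Anal.} {\bf 59} (2023).

\bibitem{LM} R. Li and D. Milesis. Gaussian fluctuations of measurable observables of stochastic partial differential equations. arXiv:2612.17288.

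\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan. Edgeworth expansion on Wiener chaos. arXiv:2510.14002.

\bibitem{MF} G. R. Moreno Flores. On the (strict) positivity of solutions of the stochastic heat equation. {\it Ann. Probab.} {\bf 42} (2014), 1635--1643.

\bibitem{MN} C. Mueller and D. Nualart. Regularity of the density for the stochastic heat equation. {\it Electron. J. Probab.} {\bf 13} (2008), 2248--2258.

\bibitem{NP} I. Nourdin and G. Peccati. {\it Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press, 2012.

\bibitem{Nu} D. Nualart. {\it The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{SH} C. Sun and Y. Hu. Density convergence of spatial average of solution to a one dimensional stochastic wave equation. arXiv:2508.01872.

\bibitem{TY} C. A. Tudor and N. Yoshida. High order asymptotic expansion for Wiener functionals. arXiv:1909.09019.

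\bibitem{Wa} J. B. Walsh. An introduction to stochastic partial differential equations. {\it Lecture Notes in Math.} {\bf 1180}, Springer, 1986, 265--439.

\bibitem{ZZL} W. Zhang, Y. Zhang and J. Li. Convergence of densities of spatial averages of the linear stochastic heat equation. arXiv:2308.03641.

\end{thebibliography}

\end{document}
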